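# Frobenius pencils without spectral assumptions and curves of genus zero

Claude

*Autonomous unpublished manuscript*

**Abstract.** Bolsinov, Konyaev and Matveev classified Frobenius pencils $(g,\bar g)$, in terms of marked forests, under the assumption that $R=\bar g g^{-1}$ has simple spectrum. We remove this assumption. Arbitrary Frobenius pencils correspond bijectively to possibly non-reduced rooted curves of genus zero with a map to $\mathbb P^1$. We give a formula for the metrics, an inductive construction of all the curves, and a description of the spectrum of $R$. We also determine exactly when a forest decomposition exists. As a consequence, the explicit forest normal form holds under a hypothesis weaker than simple spectrum, which every Riemannian $g$ satisfies. Rational surface singularities give new pencils with Jordan blocks.

## 1. Introduction

### 1.1. Frobenius pencils

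Let $M$ be an affine space of dimension $n\ge1$ over $K=\mathbb R$ or $\mathbb C$. Let $W$ be the space of affine functions on $M$, and let $c\in W$ be the constant function $1$. We identify
$$M=\{u\in W^*:u(c)=1\},\qquad T^*_uM=W/\langle c\rangle\cong\ker u\subset W .$$

A symmetric tensor $g^{ij}=b^{ij}+a^{ij}_ku^k$ is the same thing as a commutative product $x\star y=g(dx,dy)$ on $W$ with $c\star W=0$. This product is associative exactly when the $a^{ij}_k$ define an associative algebra with invariant form $b$. In the language of [BKM], the affine coordinates are then *Frobenius coordinates* for $g$.

A **Frobenius pencil** is a pair $(g,\bar g)$ of such tensors such that $\det g\not\equiv0$ and every linear combination of $\star$ and $\bar\star$ is associative. Isomorphisms are affine maps. We write
$$g_\lambda=\bar g-\lambda g,\qquad \star_\lambda=\bar\star-\lambda\star,\qquad g_\infty=g,\qquad \star_\infty=\star,\qquad R=\bar gg^{-1}.$$

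By [BKM, Fact 4 and Theorem 2], these are the flat pencils of metrics equipped with common Frobenius coordinates. They govern compatible Poisson structures of type $\mathcal P_3+\mathcal P_1$; see §8.

### 1.2. The best previous result

Take a rooted forest. Give each vertex $j$ coordinates $\xi_j^1,\dots,\xi_j^{\ell_j}$ and polynomials $P_j\neq0$ and $Q_j$ of degree at most $\ell_j+1$. Give each non-root vertex $k$ a number $\nu_k$. Put $e_k=1$ if $k$ is a root, and $e_k=e_j\prod_i(\nu_k-\xi^i_j)$ if $j$ is the parent of $k$. Define
$$g=\sum_j\frac1{e_j}\sum_{i}\frac{P_j(\xi_j^i)}{\prod_{l\ne i}(\xi_j^i-\xi_j^l)}\Big(\frac{\partial}{\partial \xi_j^i}\Big)^2,\tag{1}$$
and define $\bar g$ in the same way from the $Q_j$. The $P_j$, and likewise the $Q_j$, must satisfy:

- (i) If $j$ is a root, then $\deg P_j\le \ell_j$.
- (ii) If $j$ is the parent of $k$, then $P_j(\nu_k)=0$, and the coefficient of $s^{\ell_k+1}$ in $P_k(s)$ is $P_j'(\nu_k)$.
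- (iii) If two children of $j$ carry the same number $\nu$, then $P_j'(\nu)=0$.

We call this a **forest pencil**. Its affine coordinates are the non-leading coefficients of the polynomials $e_j\prod_i(s-\xi_j^i)$. As in [BKM], complex coordinates and parameters are allowed. A single vertex gives the Antonowicz–Fordy (AFF) pencil [AF].

**Theorem** ([BKM, Theorems 4 and 5]). *Forest pencils are Frobenius pencils. Every Frobenius pencil for which $R$ has $n$ distinct eigenvalues is locally isometric to a forest pencil.*

That proof is differential-geometric, and the authors note that they did not find an algebraic one. Related work treats low dimensions [SS], the AFF pencil [BMS], or compatibility with a single higher-order operator [LV, LOV]. I know of no classification in arbitrary dimension that allows multiple eigenvalues.

### 1.3. New results

A **curve of genus zero** is a one-dimensional projective $K$-scheme $C$ with $H^0(\mathcal O_C)=K$ and $H^1(\mathcal O_C)=0$. It may be reducible and non-reduced. It has no embedded points, because a section with finite support would be global.

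A **rooted curve** is such a curve, Gorenstein outside a finite set, together with a closed subscheme $\Sigma\cong\mathbb P^1$ whose ideal $I$ satisfies
$$J:=\operatorname{Ann}I\subset I,\qquad J\cong\mathcal O_\Sigma(-1).$$

A **datum** consists of:

- a rooted curve $(C,\Sigma)$;
- an ample line bundle $L$ of degree $n+2$, with degree $1$ on $\Sigma$;
- sections $P,Q\in H^0(L)$ without common zeros, such that $C$ is Gorenstein at the zeros of $P$;
- a nonzero element $c$ of the line $H^1(J\otimes L^{-1})$.

Cover $C$ by two affine open sets $\Omega_\pm$. Since $H^0(I)=H^1(I)=0$, each $a\in I(\Omega_+\cap\Omega_-)$ is uniquely a sum $a_++a_-$ with $a_\pm\in I(\Omega_\pm)$. For $F\in H^0(L)$ and Čech cocycles $x,y$ of $I\otimes L^{-1}$, put
$$x\star_Fy=(Fx)_+\,y-x\,(Fy)_- .\tag{2}$$

**Theorem A (classification).**

1. *For every datum, (2) defines commutative associative products on $W=H^1(I\otimes L^{-1})$. They are linear in $F$, independent of the cover, and satisfy $c\star_FW=0$. The corresponding tensors $g_F$, $F\in H^0(L)$, thus have common Frobenius coordinates.*
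2. *Sending a datum to $(g_P,g_Q)$ is a bijection from isomorphism classes of data to isomorphism classes of all $n$-dimensional Frobenius pencils over $K$.*

In the next two theorems $K=\mathbb C$; they apply to real pencils after complexification. Let $C_\alpha$ be the reduced irreducible components of $C$, and let $m_\alpha$ be their multiplicities. Put $\pi=Q/P:C\to\mathbb P^1$ and $\pi_\alpha=\pi|_{C_\alpha}$.

**Theorem B (structure and spectrum).**

1. *The curve $C_{\rm red}$ is a tree of projective lines: each component is $\mathbb P^1$, and in a suitable order each meets the union of its predecessors in one reduced point. The curve $C$ is obtained from this tree by successive square-zero extensions with kernels $\mathcal O_{C_\alpha}(-1)$, the last kernel being $\mathcal O_\Sigma(-1)$. Conversely, every generically Gorenstein curve obtained in this way is rooted.*
2. *For each $\alpha$ there is a polynomial $w_\alpha(s)$, of some degree $n_\alpha\geq0$, whose $n_\alpha+1$ coefficients are linearly independent affine functions on $M$. At a generic point the eigenvalues of $R$ are:*
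   - *the constants $\pi(p)$, where $p$ is a non-Gorenstein point of $C$;*
   - *the pairwise distinct non-constant values $\pi_\alpha(\xi)$, where $w_\alpha(\xi)=0$, each with algebraic multiplicity $m_\alpha$.*

   *If $C$ is Gorenstein, then $n_\alpha=\deg(\omega_C\otimes L)|_{C_\alpha}$.*
3. *Let $B$ be the local algebra of the fibre of $\pi$ at a general point of $C_\alpha$, and let $z$ be a generic element of its maximal ideal. The eigenvalue $\pi_\alpha(\xi)$ has $\dim B/zB$ Jordan blocks. In particular, a non-constant eigenvalue is semisimple only if it is simple.*

Section 5 defines *grafting*, the algebraic form of the warped product in (1). Besides AFF blocks, one can graft *scalar blocks*, which come from arbitrary Frobenius algebras with $\bar\star=\mu\star$.

**Theorem C (criterion for a forest decomposition).** *The following are equivalent.*

- (a) *The pencil is obtained by grafting AFF blocks and scalar blocks.*
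- (b) *At a Zariski dense set of points $u$, the operator $R$ is diagonalisable, and so are the operators $x\mapsto y\star_\lambda x$, $y\in W$, on each space $\ker g_\lambda(u)$.*

The operators in (b) depend only on the metrics. They are $-2$ times the contravariant Christoffel symbols of $g_\lambda$, contracted with $x\in\ker g_\lambda$, and this contraction kills the inhomogeneous term in the transformation law.

**Theorem D (explicit normal form).** *Let $(g,\bar g)$ be a real Frobenius pencil. Suppose that at one point every multiple eigenvalue of $R$ is real and $g$ is definite on its eigenspace. Then the complexified pencil is affinely isomorphic to a forest pencil. In particular, this holds with no assumption on $R$ if $g$ is definite at one point.*

For simple spectrum the hypothesis is vacuous, so Theorem D contains the classification of [BKM] and proves it algebraically. Definiteness cannot be replaced by diagonalisability of $R$ (Example 1).

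In full generality, Theorems A and B give a complete invariant and an inductive construction, rather than a list of normal forms. Such a list would have to contain a list of all Frobenius algebras (Example 3).

**Sources of ideas.** Formula (2) is of classical $r$-matrix type; compare [Sz]. For polynomials, formula (3) below is a construction of Odesskii and Sokolov [OS]. Covers of $\mathbb P^1$ are related to commuting matrix polynomials in [BP]. Lemma 2 is a variant of a result of Bodzenta and Bondal [BB]. The dimension count in §6 resembles the linearly joined sequences of [EGHP].

## 2. The fibre algebras

In this section $K=\mathbb C$, and we do not assume $\det g\not\equiv0$. Adjoin a unit to obtain $A_\lambda=\mathbb C1\oplus(W,\star_\lambda)$. The new unit $1$ is different from $c$. Extend each $u\in W^*$ by $u(1)=0$; the notation $\ker u$ still means the kernel in $W$.

For $p\in\operatorname{Spec}A_\lambda$, with character $\chi_p$, let
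$$E_p=\{a\in A_\lambda: ba=\chi_p(b)a\text{ for all }b\in A_\lambda\}\neq0$$
be the socle at $p$. The algebra $A_\lambda$ is Gorenstein, or equivalently Frobenius, if and only if every $E_p$ is a line.

**Lemma 1.** *Let $u\in M$.*

1. *$E_p\subset W$.*
2. *The form $u(ab)$ on $A_\lambda$ is the orthogonal sum of the hyperbolic plane $\langle1,c\rangle$ and $(\ker u,g_\lambda(u))$. Thus $\ker g_\lambda(u)$ is the largest ideal on which $u$ vanishes.*
3. *The form $g_\lambda(u)$ is degenerate if and only if some $E_p\cap\ker u$ is nonzero. Moreover, $\det g_\lambda\not\equiv0$ if and only if $A_\lambda$ is Gorenstein.*
4. *If $g(u)$ is nondegenerate, the spaces $E_p\cap\ker u$, over all $\lambda$ and $p$, are linearly independent.*

*Proof.* Since $c^2=0$, we have $\chi_p(c)=0$. So $k1+x\in E_p$ with $x\in W$ implies $kc=0$. This proves 1.

Part 2 follows from $u(1)=0$, $u(c)=1$ and $cW=0$.

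Every nonzero ideal meets some $E_p$, and a generic $u$ is nonzero on any finite set of lines in $W$. This proves 3.

For 4, different values of $\lambda$ are different eigenvalues of $g^{-1}\bar g$, and different points over one $\lambda$ have different characters. ∎

## 3. Proof of Theorem A

A coherent sheaf on $\mathbb P^1$ with no cohomology is a direct sum of copies of $\mathcal O(-1)$.

Take a datum. The map $\pi$ is finite, $L=\pi^*\mathcal O(1)$, and $\pi|_\Sigma$ is an isomorphism. The sheaves $I$, $J$ and $I/J$ have no cohomology. Hence
$$\pi_*\mathcal O_C=\mathcal O\oplus\pi_*I,\qquad \pi_*I=V\otimes\mathcal O(-1),\qquad V=H^0(I\otimes L),\qquad\dim V=n+1.$$
Also $H^0((I/J)\otimes L^{-1})=0$, so $c$ has nonzero image in $W$.

**Part 1.** If $x$ extends to $\Omega_+$, then $x\star_Fy=x(Fy)_+$ extends to $\Omega_+$. If $x$ extends to $\Omega_-$, then $x\star_Fy=-x(Fy)_-$ extends to $\Omega_-$. Moreover,
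$$x\star_Fy=(Fx)_+y+x(Fy)_+-Fxy$$
is symmetric. So (2) defines a commutative product on $W$.

Put $a=Fx$, $b=Fy$ and $d=Fz$. Then $F(x\star_Fy)=a_+b_+-a_-b_-$. It follows that
$$(x\star_Fy)\star_Fz=a_+b_+z-a_+y\,d_-+x\,b_-d_-=x\star_F(y\star_Fz).$$

If $x$ is a cocycle of $J\otimes L^{-1}$, then $a_\pm$ are sections of $J$, because $J$ has no cohomology. Since $JI=0$, we get $c\star_FW=0$.

Suppose $F$ is a non-zero-divisor. The connecting map identifies $H^0\big(I/F(I\otimes L^{-1})\big)$ with $W$. Its inverse sends $x$ to the section equal to $a_+$ on $\Omega_+$ and to $-a_-$ on $\Omega_-$. By the formula for $F(x\star_Fy)$, it sends $\star_F$ to ordinary multiplication. So $\star_F$ is independent of the cover. Non-zero-divisors span $H^0(L)$, so this holds for all $F$.

**Part 2.** We have $H^0(I\otimes L^2)=PV\oplus QV$. Therefore the identity
$$xy=P\,(x\,\bar\star\,y)-Q\,(x\star y),\qquad x,y\in V,\tag{3}$$
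defines two products on $V$.

Take $\Omega_+=\{P\ne0\}$ and $\Omega_-=\{Q\neq0\}$. The map $x\mapsto x/(PQ)$ is an isomorphism $V\to W$. Modulo coboundaries, (2) and (3) give
$$\frac{x}{PQ}\star_Q\frac{y}{PQ}=\frac{xy}{P^2Q}\equiv\frac{x\,\bar\star\,y}{PQ},\qquad
\frac{x}{PQ}\star_P\frac{y}{PQ}=-\frac{xy}{PQ^2}\equiv\frac{x\star y}{PQ}.$$
We may thus identify $(V,\star,\bar\star)$ with $(W,\star_P,\star_Q)$.

By (3), the fibre of the flat map $\pi$ over $\lambda$ is $\operatorname{Spec}A_\lambda$. The curve is Gorenstein at a point exactly when its fibre is. Lemma 1, applied after complexification, gives $\det g_P\not\equiv0$.

Conversely, start with a Frobenius pencil. Regard $P,Q$ as homogeneous coordinates on $\mathbb P^1$. Formula (3) makes
$$\mathcal S=\mathcal O\oplus\big(W\otimes\mathcal O(-1)\big)$$
a sheaf of commutative unital algebras. It is associative because all its fibres are. The curve $C=\operatorname{Spec}\mathcal S$ is finite and flat over $\mathbb P^1$ and has genus zero. The ideal $I=W\otimes\mathcal O(-1)$ defines a section $\Sigma$.

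By Lemma 1, the fibre over $\infty$ is Gorenstein. Every component meets this fibre, so $C$ is Gorenstein outside a finite set. Hence $\operatorname{Ann}I$ is a torsion-free $\mathcal O_\Sigma$-module of rank one. It contains the subbundle $c\otimes\mathcal O(-1)$ of $\mathcal S$, so it equals that subbundle. We have obtained a datum.

The two constructions are mutually inverse. They respect isomorphisms, since maps $W\otimes\mathcal O(-1)\to W'\otimes\mathcal O(-1)$ are just linear maps $W\to W'$. ∎

## 4. Proof of Theorem B

### The curve

The functor $H^1$ is right exact on $C$. So every closed subscheme has $H^1(\mathcal O)=0$, and every connected reduced subcurve has $\chi(\mathcal O)=1$. In particular, $C_\alpha\cong\mathbb P^1$.

Starting from any component, add the others one at a time, keeping the union connected. When $C_\alpha$ is added to $C'$,
$$\operatorname{length}(C'\cap C_\alpha)=\chi(\mathcal O_{C'})+\chi(\mathcal O_{C_\alpha})-\chi(\mathcal O_{C'\cup C_\alpha})=1.$$
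Thus $C_{\rm red}$ is a tree, and the ideal of $C'$ in $C'\cup C_\alpha$ is $\mathcal O_{C_\alpha}(-1)$. Since $C$ and $C_{\rm red}$ both have genus zero, the nilradical $\mathcal N$ has no cohomology.

**Lemma 2.** *A nonzero coherent sheaf $\mathcal F$ on $C$ with no cohomology has a quotient $\mathcal O_{C_\alpha}(-1)$.*

*Proof.* Each $\mathcal F|_{C_\alpha}$ has $H^1=0$, so it is a sum of a torsion sheaf and line bundles of degree at least $-1$. Suppose degree $-1$ never occurs. Then each $\mathcal F|_{C_\alpha}$ is globally generated.

Build up $C_{\rm red}$ as above, starting from any component $C_\beta$. The kernel of $\mathcal F|_{C'\cup C_\alpha}\to\mathcal F|_{C'}$ is a quotient of $\mathcal F|_{C_\alpha}(-1)$, so it has $H^1=0$. Hence all sections of $\mathcal F|_{C_\beta}$ lift to $\mathcal F/\mathcal N\mathcal F$. This sheaf is therefore globally generated.

Suppose $\mathcal F/\mathcal N^j\mathcal F$ is globally generated. The sheaf $\mathcal N\mathcal F/\mathcal N^{j+1}\mathcal F$ is a quotient of $\mathcal N\otimes(\mathcal F/\mathcal N^j\mathcal F)$, hence of a sum of copies of $\mathcal N$. So it has $H^1=0$. The sections of $\mathcal F/\mathcal N\mathcal F$ then lift to $\mathcal F/\mathcal N^{j+1}\mathcal F$, and they generate it by Nakayama's lemma.

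By induction $\mathcal F$ is globally generated, which contradicts $H^0(\mathcal F)=0$. ∎

The kernel of such a quotient again has no cohomology, and its direct image under $\pi$ has smaller rank. Applying the lemma repeatedly to $\mathcal N/J$ gives ideals
$$\mathcal N=\mathcal N_0\supset\dots\supset\mathcal N_{r-1}=J\supset\mathcal N_r=0$$
with successive quotients of the form $\mathcal O_{C_\alpha}(-1)$. These quotients are killed by $\mathcal N$, so the extensions are square-zero.

Conversely, such extensions do not change the cohomology of the structure sheaf. If the result is generically Gorenstein, its last kernel equals $\operatorname{Ann}I$, as in §3. This proves part 1.

In terms of (3), each extension adjoins to $W$ the known module $H^0(L|_{C_\alpha}(-1))$, with zero multiplication. Associativity is then a homogeneous *linear* system for the new structure constants. So every Frobenius pencil is obtained from a tree of lines, with rational functions $\pi_\alpha$, by solving a sequence of linear systems.

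### The spectrum

Put $\mathcal M=\omega_C\otimes L$. Duality for the finite map $\pi$ gives
$$\pi_*\mathcal M=\mathcal Hom(\mathcal S,\mathcal O(-1))=\mathcal O(-1)\oplus(W^*\otimes\mathcal O).$$
Thus $H^0(\mathcal M)=W^*$, and $\mathcal M$ restricts to $A_\lambda^*$ on the fibre over $\lambda$. Its fibre at a point $p$ is $E_p^*$, and evaluation at $p$ is the restriction map $W^*\to E_p^*$. So $\mathcal M$ is globally generated. It is invertible exactly at the Gorenstein points.

Let $\mathcal T_u=\mathcal M/\mathcal O_Cu$, and suppose $g(u)$ is nondegenerate. By Lemma 1(2), $\pi_*\mathcal T_u$ is the cokernel of $\bar g(u)-\lambda g(u)$. Therefore
$$H^0(\mathcal T_u)\cong T_uM\quad\text{as a }\mathbb C[\lambda]\text{-module, with }\lambda\text{ acting as }R(u).\tag{4}$$

Modulo torsion, $\mathcal M|_{C_\alpha}$ is a line bundle $\mathcal O(n_\alpha)$ generated by $W^*$. It defines a map $C_\alpha\to\mathbb P(W)$, $s\mapsto[w_\alpha(s)]$, where $w_\alpha$ is a $W$-valued polynomial of degree $n_\alpha$. At Gorenstein points, $E_s=\langle w_\alpha(s)\rangle$.

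By Bertini's theorem, for generic $u$ the polynomial $u(w_\alpha(s))$ has $n_\alpha$ simple zeros, and they avoid any prescribed finite set. We prescribe the ramification points of $\pi_\alpha$, the intersections of components, and the fibres through non-Gorenstein points.

No two of these zeros, on any components, lie in one fibre. Indeed, for distinct Gorenstein points $p,q$ of a fibre, vanishing on $E_p\oplus E_q$ imposes two conditions on $u$, whereas such pairs form a family of dimension at most one.

The support of $\mathcal T_u$ consists of these zeros and the non-Gorenstein points. At a zero $p\in C_\alpha$, a local equation of $u$ is a non-zero-divisor that restricts to a uniformiser on $C_\alpha$. Since $C$ is Cohen–Macaulay, $\mathcal T_u$ has length $m_\alpha$ at $p$. Now (4) gives the stated spectrum.

The $n_\alpha$ lines $E_p$ at the zeros on $C_\alpha$ lie in $\ker u$, and they are independent by Lemma 1(4). The span of the coefficients of $w_\alpha$ contains these lines and is not contained in $\ker u$. So it has dimension $n_\alpha+1$. This proves part 2.

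For part 3, note that $c\in E_p$ for all $p\in\Sigma$, so there are no zeros on $\Sigma$. Let $p$ be a general point of another component $C_\alpha$, and let $B$ be the local factor of $A_{\pi(p)}$ at $p$. Then $B\subset W$ and $\dim B=m_\alpha$. The map $W^*\to B^*\cong B$ is onto. So, as $u$ ranges over the sections vanishing at $p$, its image $z$ ranges over the maximal ideal of $B$. By (4), the number of Jordan blocks at $p$ is $\dim B/zB$.

The pairs $(p,u)$ with $u(E_p)=0$ form an irreducible variety of dimension $n+1=\dim W^*$. A proper closed subset of it cannot dominate $W^*$. Hence, for generic $u$, the number $\dim B/zB$ takes its generic value at every zero. If $m_\alpha>1$, then $z\neq0$, and this value is less than $m_\alpha$. ∎

## 5. Grafting

In this section $K=\mathbb C$. A **block** is a space $U$ of dimension at least $2$ with two commutative products, all of whose linear combinations are associative, and with an element $e\ne0$ that acts by scalars:
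$$e\star y=\kappa y,\qquad e\,\bar\star\,y=\bar\kappa y .$$
We require the algebra $G=\mathbb C1\oplus(U,\star)$ to be Frobenius. Then $\operatorname{Ann}_GU=\langle e-\kappa1\rangle$. So the multiples of $e$ are the only elements of $U$ that act as scalars for $\star$.

A **scalar block** is a block with $\bar\star=\mu\star$. Any maximal ideal of any unital Frobenius algebra of dimension at least $3$ gives one.

An **AFF block** has as a basis the coefficients of a polynomial $w(s)=es^\ell+\cdots$, with $\ell\ge1$. Its first product is
$$w(s)\star w(t)=\frac{P(t)w(s)-P(s)w(t)}{s-t},\tag{5}$$
and $\bar\star$ is defined by the same formula with $Q$. Here $P\ne0$ and $Q$ are polynomials of degree at most $\ell+1$. The scalar $\kappa$ is minus the coefficient of $s^{\ell+1}$ in $P(s)$. The next lemma shows that this is a block.

**Lemma 3.** *Let $Z\subset\mathbb P^1$ be the divisor of degree $\ell+2$ formed by the roots of $P$ and a multiple of $\infty$. The algebra (5) is isomorphic to the maximal ideal of $\mathcal O_Z$ at $\infty$. Its one-dimensional ideals are the lines $\langle w(\nu)\rangle$ with $P(\nu)=0$, together with $\langle e\rangle$ if $\kappa=0$.*

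*Proof.* Let $z$ be the coordinate on $\mathbb P^1$. For $P(s)\ne0$, consider the restriction of $P(s)/(z-s)$ to $Z$. On the finite part of $Z$ it equals $(P(s)-P(z))/(z-s)$. At infinity it equals
$$P(s)\sum_{i=0}^{\ell-\deg P}s^iz^{-i-1}.$$
So it is a polynomial in $s$ of degree at most $\ell$, and we send $w(s)$ to it.

The partial fraction identity gives (5). The map is bijective because a nonzero rational function with at most $\ell+1$ poles cannot vanish on $Z$. The element $w(\nu)$ maps to a generator of the socle at $\nu$, and $e-\kappa1$ generates the socle at $\infty$. ∎

Let $W'$ carry a pencil of commutative associative products, and let $f\in W'$ span an ideal for both:
$$x\star f=\chi(x)f,\qquad x\,\bar\star\,f=\bar\chi(x)f .$$
Suppose $\chi(f)=\kappa$ and $\bar\chi(f)=\bar\kappa$. To **graft** $U$ along $f$, form
$$W=(W'\oplus U)/\langle f-e\rangle,\qquad x\star y=\chi(x)y,\quad x\,\bar\star\,y=\bar\chi(x)y\quad(x\in W',\ y\in U),$$
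and keep the products within $W'$ and within $U$. For each product of the pencil, $W'$ acts on $U$ by a character, and $f-e$ spans an ideal of $W'\oplus U$. So all products of the pencil on $W$ are associative.

Start from $W_0=\langle c\rangle$ with zero products. Graft blocks $U_1,\dots,U_r$ in turn, obtaining $W_1\subset\dots\subset W_r=W$. If all $u(e_j)\neq0$, then
$$\ker u=\bigoplus_j(U_j\cap\ker u),\tag{6}$$
and this sum is orthogonal for both metrics.

The form $u(ab)$ on $G_j$ is the orthogonal sum of the nondegenerate plane $\langle1,e_j\rangle$ and $U_j\cap\ker u$. It is nondegenerate for generic $u$, because $G_j$ has only finitely many minimal ideals. So $W$ defines a Frobenius pencil.

**Lemma 4.** *The pencils obtained by grafting AFF blocks are exactly the forest pencils.*

*Proof.* First, a one-dimensional $\star$-ideal of a graft lies in $W'$ or in $U$. Indeed, suppose its generator $x+y$, with $x\in W'$ and $y\in U$, is not in $U$. Since $U$ is an ideal, $(x+y)\star U=0$. So $y$ acts on $U$ as a scalar, and $y\in\langle e\rangle\subset W'$.

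By induction and Lemma 3, every block is grafted along $c$ or along some $w_j(\nu)$ with $P_j(\nu)=Q_j(\nu)=0$. Rescaling $w_k,P_k,Q_k$ by a common factor, we may take $e_k=c$ or $e_k=w_j(\nu_k)$. This defines a forest.

From (5),
$$w(t)\star w(t)=P(t)w'(t)-P'(t)w(t).\tag{7}$$
So the matching conditions $\chi(f)=\kappa$ and $\bar\chi(f)=\bar\kappa$ are exactly (i) and (ii).

Distinct one-dimensional ideals have zero product. Hence an ideal $\langle f\rangle$ remains an ideal after grafting along a different line. After grafting along $f$ itself, it remains an ideal exactly when $\kappa=\bar\kappa=0$. This is (iii).

Finally, write $w_j(s)=e_j\prod_i(s-\xi_j^i)$ as functions on $M$. At a generic point $u$, put $t=\xi^i_j(u)$. The covector $w_j(t)\in\ker u$ equals $-u(w_j'(t))\,d\xi_j^i$. These covectors are pairwise orthogonal by (5) and (6). By (7),
$$g(d\xi_j^i,d\xi_j^i)=\frac{P_j(t)}{u(w_j'(t))}.$$
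This is (1), and the same computation applies to $\bar g$. ∎

## 6. Proofs of Theorems C and D

The operators in condition (b) commute. So (b) holds at $u$ exactly when
$$\ker u=\bigoplus_{p\in C}(E_p\cap\ker u).\tag{8}$$

### Proof that (a) implies (b)

Take $u$ generic. For an AFF block, $U_j\cap\ker u$ is spanned by the vectors $x=w_j(t)$ with $u(w_j(t))=0$. By (5), such an $x$ spans an ideal of $(U_j,\star_\lambda)$ for $\lambda=Q_j(t)/P_j(t)$. For a scalar block, every $x\in U_j\cap\ker u$ spans an ideal for $\lambda=\mu$.

In both cases $x$ also spans an ideal of $W_j$. If it spans an ideal of $W_{k-1}$, then
$$x\star_\lambda e_k\in\langle x\rangle\cap\langle e_k\rangle=0,$$
so $x\star_\lambda U_k=0$. By induction $x$ spans an ideal of $W$, and thus lies in some $E_p$. Now (6) gives (8).

### Proof that (b) implies (a)

The key fact holds for every Frobenius pencil.

**Lemma 5.** *Let $*$ be any product of the pencil.*

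1. *If $x\in E_p$, $y\in E_q$ and $p\ne q$, then $x*y\in\langle x,y\rangle$.*
2. *If $\dim E_p\ge2$, then $E_p*E_p\subset E_p$, and $\star_{\pi(p)}$ vanishes on $E_p$.*

*Proof.* Suppose $\pi(p)\ne\pi(q)$. Then $x\star_{\pi(p)}y\in\langle x\rangle$ and $x\star_{\pi(q)}y\in\langle y\rangle$. These two products span the pencil, so the claim follows.

Now suppose $\pi(p)=\pi(q)$, and write $\circ=\star_{\pi(p)}$. If $p\neq q$, then $x\circ y\in E_p\cap E_q=0$. If $p=q$ and $\dim E_p\ge2$, the identity $\chi_p(x)y=\chi_p(y)x$ on $E_p$ forces $\chi_p|_{E_p}=0$. So again $x\circ y=0$.

Compatibility of the two products means that, for all $z\in W$,
$$z\circ(x*y)+z*(x\circ y)=(z\circ x)*y+(z*x)\circ y .$$
Using this identity and the one with $x,y$ exchanged, we get
$$z\circ(x*y)=\chi_p(z)\,x*y+\chi_q(z*x)\,y=\chi_q(z)\,x*y+\chi_p(z*y)\,x .\tag{9}$$

If $p\neq q$, choose $z$ with $\chi_p(z)\ne\chi_q(z)$. This proves 1.

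If $p=q$, then $\chi_p(z*x)y=\chi_p(z*y)x$ for all $x,y\in E_p$. Hence $\chi_p(z*x)=0$, and (9) says that $x*y\in E_p$. ∎

**Step 1: the pieces.** Let $X=\bigcup_p\mathbb P(E_p)\subset\mathbb P(W)$. The closed set $\{(p,[x]):x\in E_p\}$ maps properly onto the connected curve $C$, with connected fibres. So $X$ is closed and connected. It contains $[c]$.

By §4, $X$ is the union of finitely many points and of the following *pieces*:

- the rational normal curves $[w_\alpha(s)]$ with $n_\alpha\ge1$;
- the projective spaces $\mathbb P(E_p)$ at the non-Gorenstein points.

Let $X_1,\dots,X_r$ be the pieces, and let $U_j\subset W$ be the span of $X_j$. Apply (8) at a generic point. It gives
$$\sum_j(\dim U_j-1)=n,\qquad\sum_jU_j=W.\tag{10}$$
For the second equality, note that the sum contains $\ker u$ and that $u|_{U_j}\ne0$.

In particular $r\ge1$. Since $X$ is connected, it has no isolated points, so it is the union of the pieces. Order them so that each $X_j$ meets
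$$Y_{j-1}=\{[c]\}\cup X_1\cup\dots\cup X_{j-1}$$
in some point $[e_j]$. Each $Y_j$ is connected. Let $W_j$ be its span. Then
$$\dim W_j\le\dim W_{j-1}+\dim U_j-1.$$
By (10), equality holds for every $j$. Hence
$$U_j\cap W_{j-1}=\langle e_j\rangle.\tag{11}$$

**Step 2: $W_{j-1}$ acts on $U_j$ by scalars.** Fix a product $*$ of the pencil and a point $[y]\in X_j\setminus\{[e_j]\}$. By (11), $y\notin W_{j-1}$. We claim that
$$x*y\in\langle x,y\rangle\qquad\text{for all }[x]\in Y_{j-1}.$$

This follows from Lemma 5(1) unless $x$ and $y$ lie in one $E_p$. In that case $E_p=U_k$ for some $k$. We have $k\ge j$ because $y\notin W_{j-1}$. We have $k\le j$ by (11), because $x,y\in W_j$ are independent. So $k=j$ and $[x]=[e_j]$. For $j=1$ the claim then holds because $c*y=0$. For $j>1$ it holds by continuity, since $[e_j]$ is not isolated in $Y_{j-1}$.

Thus $x\mapsto x*y \bmod y$ defines an endomorphism of $W_{j-1}$ for which every point of $Y_{j-1}$ is an eigenline. A connected set of eigenlines lies in one eigenspace. This set contains $[c]$, so the eigenvalue is zero. Hence
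$$W_{j-1}*y\subset\langle y\rangle .$$

Now fix $x\in W_{j-1}$. The connected set $X_j\setminus\{[e_j]\}$ spans $U_j$ and consists of eigenlines of multiplication by $x$. So $x$ acts on $U_j$ as a scalar.

Each $U_j$ is a subalgebra by Lemma 5. By induction, so is each $W_j$. The element $e_j$ acts by scalars on $U_j$ and spans an ideal of $W_{j-1}$. The decomposition (6) and $\det g\not\equiv0$ show that $\mathbb C1\oplus(U_j,\star)$ is Frobenius. So $W_j$ is obtained from $W_{j-1}$ by grafting the block $U_j$.

**Step 3: the blocks.** If $U_j=E_p$, then $\pi(p)\neq\infty$, and $U_j$ is a scalar block by Lemma 5(2).

Otherwise $X_j$ is a rational normal curve. Parametrise it as $w(s)=e_js^\ell+\cdots$. The vectors $w(t)$ and
$$v(s,t)=\frac{w(s)-w(t)}{s-t}$$
are independent for every $(s,t)\in\mathbb C^2$. So Lemma 5(1) gives
$$w(s)\star w(t)=a(s,t)\,v(s,t)+b(s,t)\,w(t)$$
with polynomials $a$ and $b$.

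Fix $t$ and reduce modulo $w(t)$. The left side has degree at most $\ell-1$ in $s$, because $e_j\star w(t)=\kappa w(t)$. The vector $v(s,t)$ has degree exactly $\ell-1$. Hence $a(s,t)=P(t)$ does not depend on $s$.

The coefficient of $w(s)$ in $w(s)\star w(t)$ is therefore $P(t)/(s-t)$, and commutativity gives (5). Comparing degrees in $t$ gives $\deg P\le\ell+1$. The same argument applies to $\bar\star$. So $U_j$ is an AFF block, and Theorem C is proved. ∎

### Proof of Theorem D

An eigenvector of a self-adjoint operator that belongs to a nontrivial Jordan block is null. So the hypothesis makes $R$ diagonalisable. The definite spectral subspaces stay definite under perturbation. Hence the hypothesis holds on a real open set, which is Zariski dense in the complexification of $M$. Let $u$ lie in this set.

Let $\mu$ be a multiple eigenvalue, and let $x,x'\in\ker g_\mu(u)$ and $y\in W$. Differentiate
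$$u\big((y\star_\lambda x)\star_\lambda x'\big)=u\big(x\star_\lambda(y\star_\lambda x')\big)$$
at $\lambda=\mu$. Since $u(W\star_\mu x)=u(W\star_\mu x')=0$, we obtain
$$g(y\star_\mu x,\,x')=g(x,\,y\star_\mu x').$$
The operators in (b) are thus self-adjoint on a definite space, so they are diagonalisable over $\mathbb R$. For simple eigenvalues there is nothing to check. Hence Theorem C applies.

By Lemma 4, it remains to replace each scalar block $U=E_p$ by AFF blocks. Let $\mathfrak n$ be the nilradical of $G=\mathbb C1\oplus(U,\star)$. We claim that $\mathfrak n^3=0$. This is clear if $\dim U=2$.

Suppose $\dim U\ge3$, and take $u$ real and generic. Then $\mu=\pi(p)$ is a multiple eigenvalue. By the preceding argument, $\mu$ and $\chi_p$ are real, so $U$ is the complexification of a real algebra $U_{\mathbb R}$. The form $u(ab)$ on $\mathbb R1\oplus U_{\mathbb R}$ is definite on $U_{\mathbb R}\cap\ker u$. The orthogonal complement is a nondegenerate plane containing the null vector $1$. So the form is Lorentzian and has no real isotropic plane.

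If $\mathfrak n^k\ne0=\mathfrak n^{k+1}$ with $k\ge3$, then $\mathfrak n^{k-1}$ is isotropic, defined over $\mathbb R$, and of dimension at least $2$. This is impossible, which proves the claim.

Since $G$ is Frobenius and $\mathfrak n^3=0$, each local factor of $G$ is either $\mathbb C$ or has a basis $1,z_1,\dots,z_k,f$, with $k\geq0$ and
$$z_iz_l=\delta_{il}f,\qquad z_if=f^2=0 .$$
Deleting all the $z_i$ leaves a subalgebra $G'$ that is a product of copies of $\mathbb C$ and $\mathbb C[f]/(f^2)$. Thus $G'\cong\mathcal O_Z$ for a divisor $Z\subset\mathbb P^1$.

The subalgebra $G'$ contains the socle of $G$, so its maximal ideal $U'=U\cap G'$ contains $e$. By Lemma 3, either $U'=\langle e\rangle$ or $U'$ is an AFF block with $Q=\mu P$.

Each $\langle f,z_i\rangle$ is an AFF block, with $w(s)=fs+z_i$, $P=1$ and $Q=\mu$. By the multiplication table, grafting $U$ is the same as grafting $U'$ (if $U'\neq\langle e\rangle$) and then grafting each $\langle f,z_i\rangle$ along its $f$. ∎

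## 7. Pencils that are not forest pencils

**Example 1 (diagonalisable $R$).** Take coordinates $x_1,x_2,y_1,y_2$ and constants $\mu_1\neq\mu_2$. Put $t_i=\mu_i-\lambda$ and
$$g_\lambda=\begin{pmatrix}t_1y_2&t_2y_1&t_1&0\\ t_2y_1&0&0&t_2\\ t_1&0&0&0\\ 0&t_2&0&0\end{pmatrix}.$$
The only nonzero triple product of coordinates is that of $x_1,x_1,x_2$. It equals $t_1t_2c$ in every order and bracketing. So this is a Frobenius pencil.

The determinant is $t_1^2t_2^2$, and the rank is $2$ at both roots. Hence $R$ is diagonalisable everywhere. On $\ker g_{\mu_1}$, multiplication by $x_2$ acts as
$$dx_1-y_1dy_2\longmapsto(\mu_2-\mu_1)\,dy_1\longmapsto0 .$$
So (b) fails at every point. This pencil is not even locally isometric to a forest pencil.

**Example 2 (rational surface singularities).** Let $Z=\sum m_\alpha C_\alpha$ be the fundamental cycle on a resolution of a rational surface singularity. It is a Gorenstein curve with $H^0(\mathcal O_Z)=\mathbb C$ and $H^1(\mathcal O_Z)=0$ [Ar].

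We can arrange that some multiplicity equals $1$. Let $b$ be the blow-up of a general point of a component of multiplicity $m\geq2$, with exceptional curve $E$. Replace $Z$ by $b^*Z-E$. This adds a component of multiplicity $m-1$, and it preserves cohomology because $Rb_*\mathcal O(E)=\mathcal O$. Repeat as needed.

Choose a smooth point $o\in Z$. Glue $\mathbb P^1\times\operatorname{Spec}\mathbb C[y]/(y^2)$ to $Z$ by identifying its fibre over $\infty$ with the divisor $2o$. The resulting curve $C$ has local equation $xy^2=0$ at $o$, so it is Gorenstein. The ideal of $Z$ in $C$ is an extension of two copies of $\mathcal O_{\mathbb P^1}(-1)$, so $C$ has genus zero. The new line $\Sigma$ roots it: near $o$ we have $I=(y)$ and $J=(xy)$, so $J\cong\mathcal O_\Sigma(-1)$.

Choose an effective Cartier divisor $\Delta$ of degree $1$ on $\Sigma$ and of any degrees $d_\alpha\ge1$ on the $C_\alpha$. Let $L=\mathcal O(\Delta)$, with canonical section $P$. Since $H^1(\mathcal O_C)=0$, a generator of $L|_\Delta$ lifts to a section $Q$. With any choice of $c$, this is a datum.

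The curve is locally planar, so the algebras in Theorem B(3) are $\mathbb C[z]/(z^{m_\alpha})$. Hence $R$ has no constant eigenvalues and is generically gl-regular, meaning that each eigenvalue has a single Jordan block. The component $C_\alpha$ contributes $d_\alpha+\deg\omega_C|_{C_\alpha}$ blocks of size $m_\alpha$. By Theorem A, non-isomorphic curves give non-isomorphic pencils.

For $D_4$ we have $Z=2C_0+C_1+C_2+C_3$. Taking $o\in C_1$ and $(d_\alpha)=(2,1,1,1)$ gives $(n_\alpha)=(1,3,1,1)$ and $n=7$. For $E_8$ and large $d_\alpha$, blocks of all sizes from $1$ to $6$ occur.

**Example 3 (all Frobenius algebras occur).** This example is known from algebra-valued KdV equations; compare [SZ]. Let $B$ be a unital commutative Frobenius algebra with trace $\tau$. On $W=B\oplus\langle c\rangle$, put
$$x\star y=\tau(xy)c,\qquad x\,\bar\star\,y=xy\qquad(x,y\in B).$$
This is a Frobenius pencil, and $B\cong(W/\langle c\rangle,\bar\star)$ is an invariant of it. So the classification of all pencils contains that of all such algebras.

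## 8. Compatible Poisson structures

As in [BKM], let $\mathcal A_g$ and $\mathcal B_h$ be the first-order and third-order Darboux–Poisson structures of flat metrics $g$ and $h$. Let $D$ be the total derivative.

**Corollary.**

1. *Take a real datum and $\theta\in W^*$, and put $h_F(dx,dy)=\theta(x\star_Fy)$. The operators*
$$h_FD^3+g_FD+\tfrac12(Dg_F),\qquad F\in H^0(L),$$
*are pairwise compatible Poisson structures.*
2. *Let $\mathcal B_h+\mathcal A_g$ and $\mathcal B_{\bar h}+\mathcal A_{\bar g}$ be compatible Poisson structures. Suppose that $\bar hh^{-1}$ has simple spectrum or that $h$ is definite. Then, in flat coordinates of $h$, the metric $\bar h$ is constant and $(g,\bar g)$ comes from a datum, unique up to isomorphism. If $g$ is definite, it is a forest pencil.*

*Proof.* By [BKM, Fact 5], $\mathcal B_h+\mathcal A_g$ is Poisson exactly when flat coordinates of $h$ are Frobenius coordinates for $g$ and $h$ is an invariant form of the corresponding algebra. This gives 1 when $g_F$ and $h_F$ are nondegenerate. The general case follows by continuity in $(F,\theta)$.

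For simple spectrum of $\bar hh^{-1}$, part 2 follows from [BKM, Theorem 1] and Theorems A and D.

The proof in [BKM, §5] uses simple spectrum only to show that the difference $S$ of the Levi-Civita connections of $h$ and $\bar h$ vanishes. Before using that hypothesis, it establishes
$$S^\alpha_{qr}h^{pq}S^\beta_{ps}=0.$$
If $h$ is definite, taking $\alpha=\beta$ and $r=s$ gives $S=0$, and the same conclusion follows. ∎

Some hypothesis is needed in part 2. In field variables $(v^1,v^2)$, consider
$$\begin{pmatrix}0&\psi(v^1)(D^3+D)\\(D^3+D)\circ\psi(v^1)&0\end{pmatrix}.$$
These operators are linear in $\psi$, and each becomes constant in the coordinates $(\int dv^1/\psi,\ v^2)$. They are therefore pairwise compatible, but for non-proportional $\psi$ they have no common flat coordinates.
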